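\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}

\renewcommand{\t}[1]{\textnormal{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\mx}{\overline{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
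\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\cone}{cone}
\newcommand{\RG}{\mathrm{R}\Gamma}

\begin{document}
\title[NCCRs of Toric Fibre Products]{On Noncommutative Crepant Resolutions of Toric Fibre Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $R$ be the Gorenstein toric algebra of a lattice polytope $P$. It is conjectured that $R$ always has a noncommutative crepant resolution. We prove this whenever $P$ can be built from points and polygons by taking products and joins, and so in particular for all products of polygons. The resolution is the endomorphism ring of a tilting complex on a crepant stack, which we glue together along a chain of small contractions.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero. A lattice polytope $P$ determines a Gorenstein normal domain $R_P$ of dimension $\dim P+1$, namely the toric algebra of the cone over $P\times\{1\}$. The basic open problem on the noncommutative geometry of these rings is the following.

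\begin{conj}[{\cite[3.7]{VdBICM}}]\label{conj}
For every lattice polytope $P$, the ring $R_P$ has a noncommutative crepant resolution.
\end{conj}

\begin{defin}\t{\cite{VdBNCCR}}
A \emph{noncommutative crepant resolution} (=NCCR) of a Gorenstein normal domain $R$ is an algebra $\End_R(M)$, with $M$ non-zero and reflexive, which has finite global dimension and is a maximal Cohen--Macaulay (=CM) $R$-module.
\end{defin}

When $P$ is a polygon, \ref{conj} was proved by Broomhead \cite{Br} using dimer models, and later by \v{S}penko--Van den Bergh \cite{SVI,SVII} using tilting bundles. In higher dimension it is known for quotients of quasi-symmetric torus representations \cite{SV17}, when there is a stacky crepant resolution with fibres of dimension at most one (see \cite{SVI} and \cite[\S3.4]{VdBICM}), and when the class group has rank one \cite{To,MS}. Further examples are constructed in \cite{HN}. Conic modules always give an endomorphism ring of finite global dimension, but their full sum gives a NCCR only for simplices \cite{FMS}.

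The two simplest ways to make new polytopes from old are the join and the product. Let $t\in R_P$ be the monomial which vanishes to order one on every toric divisor. Then
\[
R_{P*Q}=R_P\otimes_kR_Q\qquad\mbox{and}\qquad R_{P\times Q}=R_P\otimes_{k[t]}R_Q.
\]
For the join, the tensor product of two NCCRs is a NCCR. For the product this fails at once: if $P=Q=[0,1]$ then both factors are polynomial rings, whereas $R_{P\times Q}$ is the conifold. Nor do the general results above apply. Already for two unimodular triangles we obtain $x_1x_2x_3=y_1y_2y_3$, whose class group has rank four, whose weights are not quasi-symmetric, and whose toric crepant resolutions have two-dimensional fibres.

The purpose of this paper is to prove \ref{conj} for everything that these two operations generate from the known case of polygons.

\begin{thm}\label{mainintro}(=\ref{main})
Let $P$ be a lattice polytope which, up to real affine isomorphism, is obtained from points and polygons by repeatedly taking products and joins. Then:\\
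\t{(1)} $\Spec R_P$ has a crepant resolution by a smooth Deligne--Mumford stack which carries a tilting complex $T$.\\
\t{(2)} $\End(T)$ is a NCCR of $R_P$.
\end{thm}

There is no restriction on the dimension, on the polygons, or on the lattice. The class contains all simplices, and is closed under taking prisms and pyramids. For products the statement reads as follows.

\begin{cor}\label{corintro}(=\ref{products})
If each of $P_1,\hdots,P_s$ is a lattice polygon or a lattice simplex, then $R_{P_1}\otimes_{k[t]}\cdots\otimes_{k[t]}R_{P_s}$ has a NCCR.
\end{cor}

We stress that we do not prove \ref{conj} in full, not even in dimension four.

To explain the proof, take a product of polygons. The fibre product $Y_0$ of stacky resolutions of the factors has a tilting bundle, but is singular. We resolve it by a chain $Y_N\to\cdots\to Y_0$ in which each map is locally pulled back from the small resolution of the conifold. At each step the derived category is filtered by two pieces, both of which are categories of modules over a sheaf of dg algebras on the next stack down. The work lies in showing that all these algebras stay inside a class of complexes which is large enough to survive the induction, and small enough to have no higher cohomology on $Y_0$. This class is defined in \ref{basic}. The pieces are then glued by silting reduction \cite{AI,IY}. Building a tilting object one generator at a time, by killing extensions, goes back to \cite{VdB1d,TU,HP}.

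\medskip
\noindent
{\bf Conventions.}
A \emph{stack} is a quotient of a quasi-projective $k$-scheme by a linearized action of a diagonalizable group. We write $\D(Y)$ for its derived $\infty$-category of quasi-coherent sheaves. This is compactly generated, and its compact objects are the perfect complexes \cite{BFN}. Pullbacks, pushforwards and tensor products of complexes are always derived. An \emph{algebra} on $Y$ is an associative algebra object $A$ of $\D(Y)$, and $\D(A)$ is its category of right modules. We set $[p]:=\{1,\hdots,p\}$.

\section{Preliminaries}\label{prelim}

In this section we reduce the existence of a NCCR to a vanishing statement in successive quotient categories, and then collect what is needed about polygons.

\begin{defin}
Compact objects $P_1,\hdots,P_r$ of a compactly generated triangulated category $\D$ form a \emph{connective sequence} if they generate $\D$, and if for all $a$ and all $n>0$ we have $\Hom(P_a,P_a[n])=0$ in the quotient of $\D$ by the localizing subcategory generated by $P_1,\hdots,P_{a-1}$.
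\end{defin}

Let $R=R_P$. We call a proper morphism $Y\to\Spec R$ a \emph{crepant stack} if $Y$ is a connected smooth Deligne--Mumford stack with $\omega_Y\cong\cO_Y$, and the morphism is an isomorphism over an open set whose complement has codimension at least two. For perfect $F$ and $G$, the complex $\RHom_Y(F,G)$ then has bounded, finitely generated cohomology, and Grothendieck duality \cite{Ni} gives
\begin{equation}\label{duality}
\RHom_Y(G,F)\cong\RHom_R(\RHom_Y(F,G),R).
\end{equation}
The first half of the next proof is the silting reduction of \cite{IY}.

\begin{prop}\label{glue}
Let $Y\to\Spec R$ be a crepant stack. If $\D(Y)$ has a connective sequence, then $Y$ has a tilting complex $T$, and $\End_Y(T)$ is a NCCR of $R$.
\end{prop}
\begin{proof}
(i) We first find a perfect generator $T$ with $\Hom(T,T[n])=0$ for $n>0$. By induction, suppose that $N$ has no positive self-extensions and that $\thick N=\thick(P_1,\hdots,P_{a-1})$. Put $F:=P_a$.

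If $n>0$ is maximal with $\Hom(N,F[n])\neq0$, replace $F$ by the cone of the map $N^b[-n]\to F$ given by generators of this $R$-module. This lowers $n$, so eventually $\Hom(N,F[n])=0$ for all $n>0$. Next, if $n>0$ is maximal with $\Hom(F,N[n])\neq0$, replace $F$ by the fibre of the analogous map $F\to N^b[n]$. This lowers $n$, and since the new object is an extension of $F$ by $N^b[n-1]$, it preserves the previous vanishing. Thus we may assume that there are no positive extensions between $N$ and $F$, in either direction. The image of $F$ modulo $N$ has not changed.

Let $g\colon F\to F[n]$ with $n>0$. It vanishes in the quotient, so by \cite[2.1]{Ne} it factors through some $X\in\thick N$. After adding a summand to $X$, there is a triangle $X'\to X\to X''$ in which $X'$ is an iterated extension of objects $N[l]$ with $l\leq0$, or of their summands, and $X''$ is the same with $l\geq1$ \cite[\S2]{AI}. Since $\Hom(F,X'')=0=\Hom(X',F[n])$, we have $g=0$. Hence $N\oplus F$ continues the induction.\\
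(ii) The complex $\RHom_Y(T,T)$ lies in degrees $\leq0$, so by \eqref{duality} it also lies in degrees $\geq0$. Thus $T$ is tilting. Putting $\Lambda:=\End_Y(T)$, we get $\Ext_R^{>0}(\Lambda,R)=0$ from \eqref{duality}, so $\Lambda$ is CM. The diagonal is a perfect complex on $Y\times Y$, and so lies in $\thick(T^\vee\boxtimes T)$. Therefore $\Lambda$ is a perfect bimodule, and has finite global dimension.

On the open set where $Y\to\Spec R$ is an isomorphism, $T$ is everywhere non-zero and has no positive local self-extensions. A minimal free complex over a local ring with extreme terms in degrees $a<b$ has a non-zero self-extension of degree $b-a$. Hence on this open set $T$ is a shift of a vector bundle. Let $M$ be the reflexive $R$-module extending this bundle. The reflexive algebras $\Lambda$ and $\End_R(M)$ agree outside codimension two, so they are isomorphic.
\end{proof}

Now let $P$ be a lattice polygon with vertices $v_0,\hdots,v_l$ in cyclic order. Draw all the diagonals at $v_0$, and let $Y_P\to\Spec R_P$ be the toric stack of this triangulation \cite{BCS}. It is a crepant stack with fibres of dimension at most one, so $H^1(Y_P,-)$ is right exact on quasi-coherent sheaves and higher cohomology vanishes. Let $D_1$ be the divisor of $v_0$, and let $D_2$, respectively $D_3$, be the sum of the divisors of the remaining $v_a$ with $a$ odd, respectively even. In each of the charts $[\bA^3/G]$ these three divisors are the coordinate planes, and their sum is the divisor of $t$.

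\begin{lemma}\label{polygon}
There is a direct sum of line bundles $T_P$ which generates $\D(Y_P)$, and for which $H^1(Y_P,T_P^\vee\otimes T_P\otimes F)=0$ whenever the sheaf $F$ is a quotient of $\cO(-aD_1)$ or of $\cO_{D_2}(-aD_1+bD_3)$, where $a,b\geq0$.
\end{lemma}
\begin{proof}
By Broomhead's theorem \cite{Br} (see also \cite[3.4]{VdBICM}), $R_P$ has a NCCR $\Lambda=\End(M)$ in which $M$ is a sum of reflexive modules of rank one. Let $T_P$ be the corresponding sum of line bundles, so that $\End(T_P)=\Lambda$. The fibre over the torus fixed point $\mathfrak m$ has codimension at least two. Restriction to its complement therefore embeds $H^1(T_P^\vee\otimes T_P)$ in $H^2_{\mathfrak m}(\Lambda)$, which is zero.

Let $L$ be a line bundle. As $\Lambda$ has finite global dimension, there is a triangle $F'\to L\to F''$ with $F'\in\thick T_P$ and $\RHom(T_P,F'')=0$. It splits by \eqref{duality}. Since $L$ is indecomposable and $\Hom(T_P,L)\neq0$, we get $F''=0$. Line bundles generate $\D(Y_P)$, hence so does $T_P$.

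Every triangle contains $v_0$, so the Cox presentation has the form $Y_P=[(\bA^1\times U)/G]$, with $D_1$ defined by the coordinate $x$ on $\bA^1$. Multiplication by $x$ is injective on $H^1(\bA^1\times U,\cO)=k[x]\otimes H^1(U,\cO)$. Thus $H^1(T_P^\vee\otimes T_P(-aD_1))$ embeds in $H^1(T_P^\vee\otimes T_P)=0$. Finally, the cokernel of $\cO(-aD_1)\to\cO_{D_2}(-aD_1+bD_3)$ is supported on $D_2\cap D_3$. This locus corresponds to boundary edges of $P$, so has affine coarse space, and the cokernel has no $H^1$. Right exactness finishes the proof.
\end{proof}

The following closure operation will be used to keep track of cohomological degrees.

\begin{defin}
Let $\cG$ be a set of objects of $\D^{\leq0}(Y)$. For $n\geq0$, let $\langle\cG\rangle_n$ be the smallest full subcategory which contains $\cG$ and $\D^{\leq-n}(Y)$, and is closed under direct sums, extensions and $[1]$. We set $\langle\cG\rangle:=\bigcap_n\langle\cG\rangle_n$.
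\end{defin}

The class $\langle\cG\rangle$ is closed under cones and sequential homotopy colimits, and it contains a complex $F$ whenever it contains every $\cH^{-n}(F)[n]$. Further, let $\Phi$ be an exact functor which preserves direct sums and sends $\D^{\leq0}$ into $\D^{\leq c}$ for some $c$. If $\Phi(\cG)\subseteq\langle\cG'\rangle$, then $\Phi\langle\cG\rangle\subseteq\langle\cG'\rangle$. All functors below are of this kind, so inclusions will always be checked on generators.

\section{One Small Contraction}\label{local}

For a finite set $S$, let $z_p$ ($p\in S$) be the coordinates on the cube $[0,1]^S$. The hyperplanes $z_p=z_q$ cut the cube into unimodular simplices, and we let $W_S$ be the smooth toric variety defined by the cones over these simplices. The kernel of $t$ is the torus $\Gm^S$. All sheaves on $W_S$ will be equivariant, that is, they are sheaves on $\cW_S:=[W_S/\Gm^S]$. For $S'\subseteq S$ the projection sends simplices onto simplices, so $W_S\to W_{S'}$ is equidimensional and hence flat.

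If $\varphi$ is an integral piecewise affine function on this triangulation, we write
\[
F\{\varphi\}:=F\otimes\cO\big(-\textstyle\sum_v\varphi(v)D_v\big),
\]
where $D_v$ is the divisor of the vertex $v$. This is compatible with projections, and is unchanged up to isomorphism when a constant is added to $\varphi$.

Put $\widehat S:=S\sqcup\{\bot,\top\}$, with $z_\bot:=0$ and $z_\top:=1$. A \emph{node} is a partition $\nu=(A\,|\,B)$ of $\widehat S$ with $\bot\in A$ and $\top\in B$. We identify it with the vertex at which $z=0$ on $A$ and $z=1$ on $B$, and set
\[
\lambda_\nu:=-\max_{p\in A}z_p,\qquad \mu_\nu:=\min_{p\in B}z_p.
\]
Near $D_\nu$, the ideal of $D_\nu$ is $\cO\{\lambda_\nu+\mu_\nu\}$. A \emph{stratum} is a closed toric stratum $V$, possibly $W_S$ itself. The nodes with $V\subseteq D_\nu$ are called the nodes of $V$. They form a chain, and so divide $\widehat S$ into an ordered list of \emph{blocks}. Near $V$, the maximum defining $\lambda_\nu$ can be taken over the block just before $\nu$, and the minimum defining $\mu_\nu$ over the block just after it. The stratum is a product with one factor for each block. The inner factors are Losev--Manin spaces \cite{LM}, on which $\lambda_\nu$ and $\mu_\nu$ give the two $\psi$-classes.

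\begin{defin}\label{basic}
\t{(1)} A \emph{twist of cost at most $r$} for a stratum $V$ is a finite sum $h$ of functions $\lambda_\nu$ and $\mu_\nu$, for nodes $\nu$ of $V$ and with repetitions allowed, in which at most $r$ terms are of the form $\lambda_\nu$. We then call $\cO_V\{h\}[r]$ a \emph{basic object}.\\
\t{(2)} A \emph{marked stack} is a stack $Y$ with finitely many morphisms to stacks $\cW_S$, called its markings. We set $\cS(Y):=\langle\cG\rangle$, where $\cG$ consists of the finite tensor products of pullbacks of basic objects along markings.
\end{defin}

The class $\cS(Y)$ contains $\cO_Y$ and is closed under tensor products.

\begin{lemma}\label{tensor}
The tensor product of basic objects on strata $V$ and $V'$ of $W_S$ is an iterated extension of basic objects on $V\cap V'$.
\end{lemma}
\begin{proof}
By the Koszul resolution, $\cH^{-n}(\cO_V\otimes\cO_{V'})$ is the $n$-th exterior power of $\bigoplus\cO_{V\cap V'}\{\lambda_\nu+\mu_\nu\}$, the sum being over the common nodes. Each of its summands is twisted at cost at most $n$.
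\end{proof}

For the rest of this section fix $S$ and two further elements $i,j$. Write $W_0:=W_S$, $W_1:=W_{S\cup\{i\}}$ and $W_2:=W_{S\cup\{j\}}$, and consider
\[
\pi\colon W'':=W_{S\cup\{i,j\}}\longrightarrow W':=W_1\times_{W_0}W_2.
\]
Let $\cW''\to\cW'$ be the quotient by $\Gm^{S\cup\{i,j\}}$. Torically, $\pi$ removes the hyperplane $z_i=z_j$. In detail, a chart of $W_0$ is given by an ordering of $\widehat S$, and has one coordinate for each gap between consecutive elements. Inserting a point in a gap replaces that coordinate by a product of two. Thus $\pi$ is an isomorphism over the charts in which $i$ and $j$ lie in different gaps. Over the others it is the small resolution of a conifold, times an affine space. The singular locus of $W'$ is the disjoint union of subvarieties $Z_\nu\cong D_\nu$, one for each node $\nu=(A\,|\,B)$ of $W_0$. The preimage of $Z_\nu$ is the stratum $E_\nu\cong Z_\nu\times\mathbb P^1$ with blocks $A,\{i,j\},B$.

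Set $m:=\min(z_i,z_j)$ and $\mx:=\max(z_i,z_j)=z_i+z_j-m$. The bundle $L:=\cO\{m\}$ has degree one on the exceptional curves, and there is an exact sequence
\begin{equation}\label{euler}
0\to\cO\{\mx\}\to\cO\{z_i\}\oplus\cO\{z_j\}\to\cO\{m\}\to0.
\end{equation}

Now let $Y'$ be a marked stack with a flat morphism to $\cW'$, such that the three induced maps to $\cW_0,\cW_1,\cW_2$ are among its markings. Let
\[
\pi\colon Y'':=Y'\times_{\cW'}\cW''\longrightarrow Y',
\]
and mark $Y''$ by the markings of $Y'$ together with the map to $\cW''$. Complexes on $\cW'$ and $\cW''$ are pulled back without change of notation; by flatness this commutes with $\pi_*$. By \ref{tensor}, $\cS(Y'')$ is generated by the objects $\pi^*G\otimes F$, with $G$ a generator of $\cS(Y')$ and $F$ basic on $W''$.

\begin{lemma}\label{image}
Let $V$ be a stratum of $W''$, let $V_a$ be its image in $W_a$, and put $V':=V_1\times_{V_0}V_2$. If $h$ is a sum of twists for $V_0,V_1,V_2$ of total cost at most $r$, then $\cO_{V'}\{h\}[r]\in\cS(Y')$.
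\end{lemma}
\begin{proof}
Let $C$ be the tensor product of the pullbacks of $\cO_{V_0}$, $\cO_{V_1}$ and $\cO_{V_2}$ to $W'$. Then $C\{h\}[r]\in\cS(Y')$. Both $V_1$ and $V_2$ are flat over $V_0$, being equidimensional, so
\[
\cH^{-n}(C)=\cO_{V'}\otimes\textstyle\bigwedge^n(\mathcal N\oplus\mathcal N),
\]
where $\mathcal N=\bigoplus\cO\{\lambda_\nu+\mu_\nu\}$ is the conormal bundle of $V_0$. Consequently the cone of $C\{h\}[r]\to\cO_{V'}\{h\}[r]$ is an iterated extension of objects $\cO_{V'}\{h'\}[r']$ of the kind in the statement, with $r'>r$. For each $n$, descending induction on $r$ now puts all these objects in $\langle\cG\rangle_n$, the case $r\geq n$ being trivial.
\end{proof}

\begin{prop}\label{push}
We have $\pi_*\cS(Y'')\subseteq\cS(Y')$.
\end{prop}
\begin{proof}
By the projection formula it suffices to treat a basic object $\cO_V\{h\}[r]$. We use \ref{image} and its notation.\\
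(i) Suppose that $i$ and $j$ lie in different blocks of $V$. Then $V\cong V'$, and every block of $V$ is a block of $V_1$ or of $V_2$. So \ref{image} applies directly.

Otherwise $i$ and $j$ lie in a single block $\beta$. All terms of $h$ coming from other blocks are twists for $V_0$. What remains is $-a\max_\beta z+b\min_\beta z$ for some $a,b\geq0$, and this has cost $a$.\\
(ii) If $\beta=\{i,j\}$, then $V\to V'$ is a $\mathbb P^1$-bundle, and
\[
\pi_*\cO_V\{-a\mx+bm\}=\textstyle\bigoplus_{c=0}^{a+b}\cO_{V'}\{(c-a)z_i+(b-c)z_j\}.
\]
Each twist on the right is a sum of $a$ terms $-z_i$ or $-z_j$ and $b$ terms $z_i$ or $z_j$. Since $\{i\}$ is a block of $V_1$ and $\{j\}$ is a block of $V_2$, again \ref{image} applies.\\
(iii) Suppose that $\beta_0:=\beta\setminus\{i,j\}$ is non-empty. Then $V\to V'$ is a birational morphism of normal toric varieties, so $\pi_*\cO_V=\cO_{V'}$. Assume first that $a>0$ and $b=0$. Let $M_0,M_1,M_2$ be the maxima of $z$ over $\beta_0$, $\beta_0\cup\{i\}$ and $\beta_0\cup\{j\}$. For $l=1,2$ the function $u_l:=M_l-M_0$ defines a divisor $\sigma_l$ on $V'$, where the extra point has moved past all of $\beta_0$. Along $\sigma_1\cap\sigma_2$ the variety $V'$ is smooth, the two divisors are transverse, and $\pi$ is the blow-up of their intersection. Let $I$ be the ideal of this intersection. Since
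\[
-\textstyle\max_\beta z=M_0-M_1-M_2+\min(u_1,u_2),
\]
the pushforward of $\cO_V\{-a\max_\beta z\}$ is $I^a\{a(M_0-M_1-M_2)\}$. The Hilbert--Burch resolution of $I^a$ resolves this by
\[
\textstyle\bigoplus_{c=1}^{a}\cO_{V'}\{-M_0-(a-c)M_1-(c-1)M_2\}\longrightarrow\bigoplus_{c=0}^{a}\cO_{V'}\{-(a-c)M_1-cM_2\},
\]
in which every twist has cost $a$. Symmetrically, the pushforward of $\cO_V\{b\min_\beta z\}$ has a two-term resolution by twists of cost zero. The centres of the two blow-ups are disjoint, so for general $a,b$ the pushforward is the tensor product of these two complexes. We conclude by \ref{image}.
\end{proof}

We turn to the part of the category which is killed by $\pi_*$. Put $\kappa(F):=\cone(\pi^*\pi_*F\to F)$ and $K:=\kappa(L)$. The complex $K$ is supported on the exceptional locus, so $K=\bigoplus K_\nu$ with $K_\nu$ supported on $E_\nu$.

\begin{lemma}\label{K}
We have $\cH^{-1-2n}(K_\nu)=\cO_{E_\nu}\{\mx+n(\lambda_\nu+\mu_\nu)\}$ for $n\geq0$, and all other cohomology sheaves vanish.
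\end{lemma}
\begin{proof}
Work over the union of the charts of $W'$ which meet $Z_\nu$. Let $a,b,c,d$ be the sections of line bundles defining the divisors of the functions $z_i+\lambda_\nu$, $z_j+\lambda_\nu$, $\mu_\nu-z_i$, $\mu_\nu-z_j$, so that $ac=bd$. Upstairs let $e,f,x,y$ correspond to $m+\lambda_\nu$, $\mu_\nu-\mx$, $z_i-m$, $z_j-m$. Then $(a,b,c,d)=(ex,ey,fy,fx)$, the sections $x,y$ have no common zero, and $E_\nu$ is cut out by the regular sequence $e,f$. Up to the twist $\lambda_\nu$, the sheaf $\pi_*L$ is the ideal $(a,b)$. Its standard locally free resolution alternates the matrices
\[
\begin{pmatrix}b&c\\-a&-d\end{pmatrix}=\begin{pmatrix}y\\-x\end{pmatrix}\begin{pmatrix}e&f\end{pmatrix},
\qquad
\begin{pmatrix}-d&-c\\a&b\end{pmatrix}=\begin{pmatrix}-f\\e\end{pmatrix}\begin{pmatrix}x&y\end{pmatrix},
\]
and each period twists by $\lambda_\nu+\mu_\nu$. To obtain $K_\nu$ we pull this back and append the surjection $(x\ y)$ onto $L$, whose kernel is $\cO\{\mx\}$. The cohomology can now be read off from the two factorizations.
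\end{proof}

Below, $z$ stands for either $z_i$ or $z_j$. A \emph{$\nu$-twist of cost at most $r$} is a finite sum of terms $\mu_\nu,z_i,z_j$ and of at most $r$ terms $\lambda_\nu,-z_i,-z_j$. Define
\[
\cV_\nu:=\big\langle\ \pi^*G\otimes\cO_{E_\nu}\{m+h\}[r],\quad \pi^*G\otimes\cO_{E_\nu}\{z+h\}[r+1]\ \big\rangle,
\]
where $G$ runs over the generators of $\cS(Y')$, $r\geq0$, and $h$ runs over the $\nu$-twists of cost at most $r$. By construction $\cV_\nu$ is stable under $\pi^*\cS(Y')\otimes-$ and under the operations $\{h\}[r]$.

\begin{prop}\label{V}
For each node $\nu$ of $W_0$, the following hold.\\
\t{(1)} $K_\nu\in\cV_\nu$.\\
\t{(2)} $\pi^*\pi_*\cV_\nu[1]\subseteq\cV_\nu$.\\
\t{(3)} $\cS(Y'')\otimes\cV_\nu\subseteq\cV_\nu$.\\
\t{(4)} $\pi_*(L^{-1}\otimes\cV_\nu)\subseteq\cS(Y')$.
\end{prop}
\begin{proof}
We drop the index $\nu=(A\,|\,B)$.\\
(1) By \eqref{euler}, $\cO_E\{\mx\}[1]$ is an extension of $(\cO_E\{z_i\}\oplus\cO_E\{z_j\})[1]$ by $\cO_E\{m\}$, so it lies in $\cV$. Now apply \ref{K}.\\
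(2) Since $\pi_*\cO_E=\cO_Z$ and $\pi_*\cO_E\{m\}=\cO_Z\{z_i\}\oplus\cO_Z\{z_j\}$, it is enough by symmetry to show that $\pi^*\cO_Z\{z_i\}[1]\in\cV$. This complex is an extension of $\cO_E\{z_i\}[1]$ by $\kappa(\cO_E)\{z_i\}$. Over the open set used in \ref{K}, $\cO_E$ has the Koszul resolution
\[
L^2\{\lambda+\mu-z_i-z_j\}\longrightarrow L\{\lambda\}\oplus L\{\mu-z_i-z_j\}\longrightarrow\cO.
\]
We have $\kappa(\cO)=0$, and so $\kappa(L^2)=K\{z_i\}\oplus K\{z_j\}$ by \eqref{euler}. Hence $\kappa(\cO_E)\{z_i\}$ is an iterated extension of
\[
K\{\lambda+z_i\}[1],\quad K\{\mu-z_j\}[1],\quad K\{\lambda+\mu\}[2],\quad K\{\lambda+\mu+z_i-z_j\}[2].
\]
In each case the cost is at most the shift, so we are done by (1).\\
(3) First, $\cV$ is stable under $\{m\}$ and under $\{-\mx\}[1]$. For generators of the second kind this is clear, using $z_i-\mx=m-z_j$ and $z_j-\mx=m-z_i$. For those of the first kind, \eqref{euler} shows that $\cO_E\{2m\}$ is an extension of $\cO_E\{z_i+z_j\}[1]$ by the sum of the two sheaves $\cO_E\{m+z\}$. It also shows that $\cO_E\{m-\mx\}[1]$ is an extension of $\cO_E\{z_i-z_i\}[2]$ by the sum of the two objects $\cO_E\{m-z\}[1]$. All of these are generators.

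Next let $Q\subset E$ be the section cut out by the node $(A\cup\{i\}\,|\,\{j\}\cup B)$. The sequence $0\to\cO_E\{z_j\}\to\cO_E\{m\}\to\cO_Q\{m\}\to0$ gives $\cO_Q\{m\}\in\cV$. Since $m=z_i$ near $Q$, also $\cO_Q\{z\}[1]=\cO_Q\{m\}\{z-z_i\}[1]\in\cV$. The same holds for the other toric section.

By \ref{tensor}, it remains to show that $F\{m\}$ and $F\{z\}[1]$ lie in $\cV$ for every basic object $F$ on a stratum $V\subseteq E$. The nodes of $V$ lying over $\nu$ cut out a stratum $Q$, which is either $E$ or one of the two sections. The remaining nodes come from nodes of $W_0$, and define a stratum there which is transverse to $D_\nu$. Thus $F=\pi^*G\otimes\cO_Q\{h\}[r]$, where $G$ is basic on $W_0$ and $h$ is a twist for $Q$ of cost at most $r$. Near $Q$, such an $h$ is a sum of terms $m,\mu,z$ and of at most $r$ terms $-\mx,\lambda,-z$. The claim therefore follows from the two previous paragraphs.\\
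(4) The generators of the second kind are sent to zero, and those of the first kind to $G\otimes\cO_Z\{h\}[r]$. These lie in $\cS(Y')$ by \ref{image}, applied to $V=E$.
\end{proof}

\begin{defin}
A marked stack $Y$ is \emph{good} if there are vector bundles $F_1,\hdots,F_r$ such that, for every algebra $A$ on $Y$ whose underlying complex lies in $\cS(Y)$, the modules $F_1\otimes A,\hdots,F_r\otimes A$ form a connective sequence in $\D(A)$.
\end{defin}

The next result is the induction step. When $A=\cO$, the algebra $A'$ in its proof is a relative form of the derived contraction algebra of the Atiyah flop \cite{Bo}.

\begin{thm}\label{step}
If $Y'$ is good, then so is $Y''$.
\end{thm}
\begin{proof}
Let $F_1,\hdots,F_r$ be the given bundles on $Y'$. We show that
\[
\pi^*F_1,\ \hdots,\ \pi^*F_r,\ L\otimes\pi^*F_1,\ \hdots,\ L\otimes\pi^*F_r
\]
have the required property. Let $A\in\cS(Y'')$ be an algebra.

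If $\pi_*M=0=\pi_*(L^{-1}\otimes M)$, then $\pi_*(L^n\otimes M)=0$ for all $n$ by \eqref{euler}, and so $M=0$ since $L$ is $\pi$-ample. Thus $A$ and $L\otimes A$ generate $\D(A)$ as a $\D(Y')$-linear category. Let $\mathcal N$ be the $\D(Y')$-linear localizing subcategory generated by $A$; its right orthogonal consists of the modules killed by $\pi_*$. A $\D(Y')$-linear category generated by one compact object is the category of modules over its endomorphism algebra in $\D(Y')$ \cite[4.8.5.8]{Lu}. Hence there are linear equivalences
\[
\mathcal N\simeq\D(\pi_*A)\qquad\mbox{and}\qquad\D(A)/\mathcal N\simeq\D(A'),
\]
sending $A$ to $\pi_*A$ and $L\otimes A$ to $A'$. Here $A'=\pi_*(L^{-1}\otimes M_\infty)$, where $M_\infty$ is the projection of $L\otimes A$ to $\mathcal N^\perp$. By \ref{push} we have $\pi_*A\in\cS(Y')$. If also $A'\in\cS(Y')$, then the first half of our list gives a connective sequence in $\mathcal N$, and the second half gives one in $\D(A)/\mathcal N$, as required.

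To compute $M_\infty$, set
\[
M_0:=K\otimes A,\qquad M_{n+1}:=\cone\big(\pi^*\pi_*M_n\otimes A\to M_n\big).
\]
The maps $L\otimes A\to M_0\to M_1\to\cdots$ have cones in $\mathcal N$. Applying $\pi_*$ to $\pi^*\pi_*M_n\otimes A\to M_n$ gives a split epimorphism, so every $\pi_*M_n\to\pi_*M_{n+1}$ is zero. Hence the homotopy colimit of the $M_n$ is $M_\infty$. The construction splits as a direct sum over $\nu$. By \ref{V}(1), (2) and (3), the $\nu$-summand of each $M_n$ lies in $\cV_\nu$, and so the same is true for $M_\infty$. Thus $A'\in\cS(Y')$ by \ref{V}(4).
\end{proof}

\section{Proof of Main Theorem}\label{mainsection}

Throughout this section $P$ is as in \ref{mainintro}, with a fixed expression in terms of points and polygons. Let $\widetilde P$ be the same polytope, taken in the affine lattice spanned by its vertices. Then $\widetilde P$ is built from points and lattice polygons $P_1,\hdots,P_s$ by products and joins of lattice polytopes. Further $R_P=R_{\widetilde P}^\Gamma$, where $\Gamma$ is a finite subgroup of the torus $\ker t$. This group preserves the volume form and acts freely in codimension one.

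For a finite poset $(I,\prec)$, let $X_I$ be the affine toric variety of the order polytope
\[
\{z\in[0,1]^I : z_p\leq z_q\mbox{ whenever }p\prec q\},
\]
and put $\cX_I:=[X_I/\Gm^I]$. This polytope is a union of simplices in the triangulation of \S\ref{local}. These define an open subset $W_I^\circ\subseteq W_I$, which is a small projective resolution of $X_I$. If $I$ is a chain, then $W_I^\circ=X_I$ is an affine space.

Following the expression for $\widetilde P$, we define a stack $\widetilde Y$ over $\Spec R_{\widetilde P}$, a poset $I$ together with a notion of \emph{ancestor}, and a smooth morphism $\widetilde Y\to\cX_I$ compatible with $t$.
\begin{itemize}
\item For a point, $\widetilde Y=\bA^1$ and $I=\emptyset$.
\item For a polygon $P_l$, take $\widetilde Y=Y_{P_l}$ and $I=\{p_l\prec p'_l\}$, with $p_l$ an ancestor of $p_l'$. The map to $[\bA^3/\Gm^2]$ is given by $D_1,D_2,D_3$, which correspond to the functions $z_{p_l}$, $z_{p_l'}-z_{p_l}$ and $1-z_{p_l'}$.
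\item For a product, take $\widetilde Y_1\times_{\bA^1}\widetilde Y_2$ and the disjoint union $I_1\sqcup I_2$.
\item For a join, take $\widetilde Y_1\times\widetilde Y_2$ and the poset $I_1\prec\{q\}\prec I_2$, where the new element $q$ is an ancestor of all the others. Here $X_I=X_{I_1}\times X_{I_2}$, and $z_q$ corresponds to the function $t$ of the first factor.
\end{itemize}
The stack $\widetilde Y$ is cut out in $Y_{P_1}\times\cdots\times Y_{P_s}\times\bA^e$, for some $e$, by a regular sequence of functions. In particular its dualizing sheaf is trivial. It is proper over $\Spec R_{\widetilde P}$, and isomorphic to it outside codimension two. The map to $\cX_I$ is invariant under $\ker t$, so it descends to a smooth morphism
\[
Y_0:=[\widetilde Y/\Gamma]\longrightarrow\cX_I.
\]
It follows that $Y:=Y_0\times_{\cX_I}[W^\circ_I/\Gm^I]$ is a crepant stack over $\Spec R_P$.

Number the elements of $I$ as $1,\hdots,n$, so that ancestors come first, and let $C_p$ consist of $p$ and its ancestors. Each $C_p$ is a chain for $\prec$. Moreover, by construction:
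\begin{equation}\label{separate}
\parbox{0.85\textwidth}{if $p\prec q$ and neither is an ancestor of the other, then some common ancestor lies strictly between them.}
\end{equation}
Subsets of $I$ carry the induced order. We mark $Y_0$ by its maps to $\cW_\emptyset$ and to the stacks $\cW_{C_p}$.

\begin{prop}\label{base}
The marked stack $Y_0$ is good.
\end{prop}
\begin{proof}
Let $\widetilde T$ be the restriction to $\widetilde Y$ of $T_{P_1}\boxtimes\cdots\boxtimes T_{P_s}\boxtimes\cO$, with $T_{P_l}$ as in \ref{polygon}. Being a sum of toric line bundles, it can be linearized for $\Gamma$, and then $T_0:=\widetilde T\otimes k[\Gamma]$ generates $\D(Y_0)$. So $T_0\otimes A$ generates $\D(A)$ for every algebra $A$. Its endomorphism complex is $\RG(Y_0,T_0^\vee\otimes T_0\otimes A)$. Hence it suffices to prove that
\begin{equation}\label{goal}
\RG(\widetilde Y,\widetilde T^\vee\otimes\widetilde T\otimes F)\in\D^{\leq0}(k)
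\end{equation}
for each generator $F$ of $\cS(Y_0)$.

Let $C$ be $\emptyset$ or some $C_p$. The nodes whose divisors meet $W_C^\circ$ are the gaps between consecutive elements $q\prec q'$ of $\widehat C$, and for these $\lambda=-z_q$ and $\mu=z_{q'}$. On $\widetilde Y$, the bundle $\cO\{z_q\}$ is trivial unless $q$ comes from a polygon. For the polygon $P_l$ we have
\[
\cO\{z_{p_l}\}\cong\cO(-D_1),\qquad\cO\{z_{p_l'}\}\cong\cO(-D_1-D_2)\cong\cO(D_3).
\]
The divisor of a gap adjacent to $p_l$ or $p_l'$ is pulled back from $Y_{P_l}$, and that of any other gap is defined by a function. Note that $z_{p_l'}$ occurs as $\mu$ only for the gap between $p_l$ and $p_l'$, whose divisor is $D_2$.

Sort the tensor factors of $F$ by polygon, assigning to each $\lambda$ the shift which accompanies it. We see that $F$ is a non-negative shift of the restriction of $F_1\boxtimes\cdots\boxtimes F_s\boxtimes\cO$, tensored with a Koszul complex of functions. Here $F_l\in\D^{\leq0}(Y_{P_l})$. If $F_l$ involves some $\lambda$, then $\cH^0(F_l)=0$. Otherwise $\cH^0(F_l)$ is a quotient of $\cO(-aD_1)$ or of $\cO_{D_2}(-aD_1+bD_3)$ with $a,b\geq0$. As $Y_{P_l}$ has cohomological dimension at most one, \ref{polygon} gives in both cases
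\[
\RG(Y_{P_l},T_{P_l}^\vee\otimes T_{P_l}\otimes F_l)\in\D^{\leq0}(k).
\]
Since $\cO_{\widetilde Y}$ is itself resolved by a Koszul complex of functions, \eqref{goal} follows from the K\"unneth formula.
\end{proof}

We can now put the pieces together.

\begin{thm}\label{main}
Let $P$ be a lattice polytope which, up to real affine isomorphism, is obtained from points and polygons by repeatedly taking products and joins. Then:\\
\t{(1)} The crepant stack $Y\to\Spec R_P$ has a tilting complex $T$.\\
\t{(2)} $\End_Y(T)$ is a NCCR of $R_P$.
\end{thm}
\begin{proof}
(i) We factor $Y\to Y_0$ by inserting one hyperplane at a time. For $0\leq i<p\leq n$ put $S(p,i):=[i]\cup C_p$ and
\[
U(p,i):=W^\circ_{[p-1]}\times_{W^\circ_{S(p,i)\setminus\{p\}}}W^\circ_{S(p,i)}.
\]
Let $\cU(p,i)$ be its quotient by $\Gm^{[p]}$, and set $Y(p,i):=Y_0\times_{\cX_{[p]}}\cU(p,i)$. By \eqref{separate}, all relations between $p$ and $[p-1]$ follow from those inside $C_p$ and inside $[p-1]$, so
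\[
X_{[p]}=X_{[p-1]}\times_{X_{C_p\setminus\{p\}}}X_{C_p}.
\]
This has two consequences. Each map $X_{[p]}\to X_{[p-1]}$ is flat, hence so is each $Y_0\to\cX_{[p]}$. Also $Y(p,0)=Y(p-1,p-2)$ for $p\geq2$. Thus, ordering the pairs $(p,i)$ lexicographically, we obtain a tower from $Y(1,0)=Y_0$ up to $Y(n,n-1)=Y$.

Mark $Y(p,i)$ by the markings of $Y_0$, together with the maps to $\cW_{S(p',i')}$ for all $(p',i')\leq(p,i)$. Since $S(p,0)=C_p$, the equality $Y(p,0)=Y(p-1,p-2)$ respects markings. If $i\in C_p$, then likewise $Y(p,i)=Y(p,i-1)$ as marked stacks.\\
(ii) Suppose that $i\geq1$ and $i\notin C_p$. We check that $Y(p,i)\to Y(p,i-1)$ is of the form $Y''\to Y'$ considered in \S\ref{local}, with $j:=p$ and $S:=S(p,i)\setminus\{i,p\}$. We have $S\cup\{p\}=S(p,i-1)$. The map
\[
U(p,i-1)=W^\circ_{[p-1]}\times_{W^\circ_S}W^\circ_{S\cup\{p\}}\longrightarrow W'
\]
is flat, because $W^\circ_{[p-1]}\to W_{S\cup\{i\}}$ is flat. By \eqref{separate}, any relation between $i$ and $p$ follows from relations with elements of $S$, so $U(p,i)=U(p,i-1)\times_{W'}W''$. Both statements persist after the flat base change to $Y_0$.

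It remains to see that $S\cup\{i\}$ and $S$ index markings of $Y(p,i-1)$. Each has the form $[i']\cup(C_p\setminus\{p\})$ with $i'<p$, and $C_p\setminus\{p\}$ is either empty or equal to $C_q$ for some $q<p$. In the latter case, if $i'<q$ then the set is $S(q,i')$. In all other cases it is $[i']$, which is empty or equal to $S(i',i'-1)$.\\
(iii) By \ref{base} and \ref{step}, every stack in the tower is good. Taking $A=\cO_Y$ shows that $\D(Y)$ has a connective sequence, and both assertions follow from \ref{glue}.
\end{proof}

A simplex is a join of points, so we obtain the result announced in the introduction.

\begin{cor}\label{products}
If each of $P_1,\hdots,P_s$ is a lattice polygon or a lattice simplex, then $R_{P_1\times\cdots\times P_s}=R_{P_1}\otimes_{k[t]}\cdots\otimes_{k[t]}R_{P_s}$ has a NCCR.
\end{cor}

\end{document}
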